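\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vi}{\boldsymbol{i}}
\newcommand{\vj}{\boldsymbol{j}}
\newcommand{\vk}{\boldsymbol{k}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}

\title{Spectral instability, determinants and circular relative equilibria\\ of the Newtonian $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a rotating frame, the stability of a circular relative equilibrium of the $n$-body problem in $\R^4$ is governed by a constant Hamiltonian matrix $JB_3$. Asselle, Portaluri and Wu proved that the motion is spectrally unstable if the Morse index of $B_3$ and that of its restriction to the generalized kernel of $JB_3$ have different parities. Their proof uses Krein forms and a spectral flow formula for degenerate crossings.

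We prove this theorem, with no restriction on the Jordan structure, by a few lines of real linear algebra. The difference of the two indices is the index of $B_3$ on the image of a high power of $JB_3$, and on that subspace the sign of one determinant produces a positive eigenvalue. The other two main results of their paper follow.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Consider $n\ge3$ bodies with masses $m_i>0$ and positions $q_i\in\R^d$. Their motion under gravitation obeys
\begin{equation}\label{eq:newton}
M\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad M=\diag(m_1I_d,\dots,m_nI_d).
\end{equation}
A (normalized) {\sc central configuration} is a critical point $q$ of the restriction of $U$ to the ellipsoid $\mathbb S=\{\sum m_iq_i=0,\ \langle Mq,q\rangle=1\}$. Equivalently, $q\in\mathbb S$ satisfies
\begin{equation}\label{eq:cc}
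\nabla U(q)=-\kappa^2Mq,\qquad \kappa^2=U(q).
\end{equation}
We write $n^-(q)$ and $n^0(q)$ for the Morse index and the nullity of this critical point. A suitable rigid rotation of $q$ with angular velocity $\kappa$ solves \eqref{eq:newton}. Such a solution is a {\sc circular relative equilibrium}, abbreviated (RE).

In a frame that rotates with a (RE), the linearized equations have constant coefficients. Their phase space splits into invariant symplectic subspaces $E_1\oplus E_2\oplus E_3$, where $E_1$ and $E_2$ come from translations, rotations and scaling. In symplectic coordinates on $E_3$ the equations read $\dot z=-JB_3z$, where $J=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$ and $B_3$ is real and symmetric. The (RE) is
\begin{itemize}
\item {\sc spectrally stable} if $\sigma(JB_3)\subset i\R$;
\item {\sc linearly stable} if moreover $JB_3$ is diagonalizable over $\C$.
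\end{itemize}
For a symmetric matrix $A$ and a subspace $V$, the symbol $A|_V$ denotes the restriction of the quadratic form $\langle A\,\cdot,\cdot\rangle$ to $V$. The index, nullity and coindex of a form are denoted by $n^-$, $n^0$ and $n^+$.

Much of the interest in index criteria for instability comes from Moeckel's question whether a linearly stable (RE) in the plane must be generated by a non-degenerate minimum of $U|_{\mathbb S}$. Hu and Sun \cite{HS09} showed that, in the plane and after quotienting by rotations, an odd index or an odd nullity rules out linear stability. Barutello, Jadanza and Portaluri \cite{BJP14} stated a spectral version, but Deng and Zhu \cite{DZ21} found that the underlying matrix statement can fail when the eigenvalue zero has non-trivial Jordan blocks. Asselle, Portaluri and Wu supplied the missing term. Their main result \cite[Theorem 1.1]{APW21} is the following.

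\begin{thm}\label{thm:main}
Let $\gamma$ be a (RE) in $\R^4$ generated by a central configuration $q$. Put $N=8n-20$ if $\gamma$ is planar and $q$ is not collinear, and $N=8n-16$ otherwise. If
\begin{equation}\label{eq:odd}
n^-\big(B_3|_{\ker(JB_3)^N}\big)-n^-(B_3)\equiv1\pmod 2,
\end{equation}
then $\gamma$ is spectrally unstable.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. It also shows that there is a real unstable eigenvalue. Three earlier arguments should be compared with it.

\begin{itemize}
\item \emph{Spectral flow.} The proof in \cite{APW21} follows the Hermitian path $B_3+itJ$ from $t=0$ to large $t$. It establishes a local formula for degenerate crossings by homotopy arguments, evaluates it at every crossing using the theory of Krein forms, and compares the sum with a dimension count.

\item \emph{The Hamiltonian--Krein count.} Theorem~\ref{thm:main}, together with the real eigenvalue, also follows from the index formula of Lin and Zeng \cite{LZ22}; see Remark~\ref{rem:count}. They trace its finite-dimensional case to arguments of MacKay \cite{Mac86}, and this is the shortest earlier route to the full theorem that we know. One decomposes $\C^N$ into all the generalized eigenspaces, determines which of them are paired by the energy form, and finds the contribution of the zero, real, imaginary and complex eigenvalues to the index.

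\item \emph{Determinants.} For invertible $B_3$ it is classical that the sign of a determinant suffices. The idea goes back to Thomson and Tait \cite{TT79}; see also Oh \cite{Oh87} and, for linear systems with a non-degenerate quadratic integral, Kozlov \cite{Koz92}. Deng and Zhu \cite[Remark 4]{DZ21} apply it on subspaces that are invariant under both $J$ and $B_3$. This is the argument closest to ours, but it does not yield the general parity criterion; see Remark~\ref{rem:DZ}.
\end{itemize}

Our observation is that the determinant argument always works on the subspace $\im(JB_3)^N$, although this subspace need not be invariant under $J$ or under $B_3$, and that the index of $B_3$ on it is, up to sign, the difference in \eqref{eq:odd}. Neither ingredient is new. The Fitting splitting into the kernel and the image of a high power, and its orthogonality, occur in \cite[Section 3.2]{APW21} as a preliminary step towards the spectral flow formula. What we show is that, after this step, one determinant finishes the proof. There are no paths of operators, no Krein forms and no complexification, and the non-real eigenvalues are never examined.

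The other two main results, \cite[Theorems 1.2 and 1.3]{APW21}, are obtained in the same way.

\begin{thm}\label{thm:cc}
Let $\gamma$ be a (RE) in $\R^4$ generated by $q$, and let $N$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $n^0(q)$ is even, then $\gamma$ is linearly unstable.
\item If $n^-\big(B_3|_{\ker(JB_3)^N}\big)$ and $n^-(q)+n^0(q)$ are both even, then $\gamma$ is spectrally unstable.
\end{enumerate}
\end{thm}

For a Morse--Bott non-degenerate $q$, the nullity $n^0(q)$ is the dimension of the $\mathrm{SO}(4)$-orbit. It equals $3$, $5$ or $6$ according as $q$ is collinear, planar and non-collinear, or non-planar. These values give the special cases listed in \cite{APW21}.

\begin{thm}\label{thm:plane}
A (RE) of the $n$-body problem in $\R^2$ is spectrally unstable if \eqref{eq:odd} holds with $N=4n-8$. This is the case when $n^-(B_3)$ is odd and $JB_3$ has no non-trivial Jordan block at zero.
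\end{thm}

The note is organized as follows. Section~\ref{sec:RE} constructs the matrix $B_3$, so that no result of \cite{APW21} has to be quoted. Section~\ref{sec:det} contains the instability argument and can be read on its own. Section~\ref{sec:proofs} deduces the three theorems.

\section{Circular relative equilibria and their linearization}\label{sec:RE}

This section sets up the objects in the statements. For Theorem~\ref{thm:main} we only need from it that $B_3$ is a real symmetric matrix of size $N$. The decomposition is that of \cite[Section 2]{APW21}, which is modelled on the planar one of Meyer and Schmidt \cite{MS05}.

\subsection{The rotating frame}

Write $\langle x,y\rangle_M=\langle Mx,y\rangle$, and let $d\times d$ matrices act on $(\R^d)^n$ body by body. The skew-symmetric matrices
\[
r=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\vi=\begin{pmatrix}r&0\\0&-r\end{pmatrix},\qquad
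\vj=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\qquad \vk=\vi\vj
\]
represent the imaginary unit and the quaternion units. Fix a central configuration $q$ and either square root $\kappa$ of $U(q)$. We define a skew-symmetric matrix $K$ and a subspace $F_2\subset\R^{dn}$ in three cases.
\begin{itemize}
\item[(I)] $d=4$, $K=\kappa\vi$ and $F_2=\Span\{q,\vi q,\vj q,\vk q\}$.
\item[(II)] $d=4$, all $q_i$ lie in $\R^2\times\{0\}$, $K=\kappa\diag(r,0)$ and $F_2=\R q+\mathfrak{so}(4)q$.
\item[(III)] $d=2$, $K=\kappa r$ and $F_2=\Span\{q,rq\}$.
\end{itemize}
Case (I) is used for non-planar (RE) in $\R^4$, and case (II) for planar ones. For collinear $q$ either frame may be used, and our proofs cover both.

In each case $K^2q=-\kappa^2q$, so $\gamma(t)=e^{-tK}q$ solves \eqref{eq:newton}. Multiplying positions and momenta by $e^{tK}$ turns \eqref{eq:newton} into
\[
\dot Q=KQ+M^{-1}P,\qquad \dot P=\nabla U(Q)+KP,
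\]
and $\gamma$ into the equilibrium $(q,-MKq)$. The linearization there has the matrix
\[
L=\begin{pmatrix}K&M^{-1}\\ D^2U(q)&K\end{pmatrix}.
\]

\subsection{The invariant symplectic subspaces}

Let $F_1=\{(v,\dots,v):v\in\R^d\}$. The vectors of $F_2$ have center of mass zero, so $F_2$ is $M$-orthogonal to $F_1$. Let $F_3$ be the $M$-orthogonal complement of $F_1\oplus F_2$, and put
\[
E_j=F_j\times MF_j,\qquad j=1,2,3.
\]
The standard symplectic form takes the value $\langle x,y'\rangle_M-\langle y,x'\rangle_M$ on the pair $(x,My)$, $(x',My')$. Hence the $E_j$ are symplectic, $E_3$ is the symplectic complement of $E_1\oplus E_2$, and the components of $x$ and $y$ in an $M$-orthonormal basis of $F_3$ are symplectic coordinates on $E_3$.

\begin{lem}\label{lem:B3}
Each $E_j$ is $L$-invariant. In the coordinates above, $L|_{E_3}=-JB_3$ with $B_3$ real and symmetric. The size $N$ of $B_3$ is $8n-16$ in case (I) and in case (II) with $q$ collinear, $8n-20$ in case (II) with $q$ non-collinear, and $4n-8$ in case (III).
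\end{lem}

\begin{proof}
Put $S=M^{-1}D^2U(q)$. For $v\in F_1$ and $\xi\in\mathfrak{so}(d)$, differentiate the identities
\[
\nabla U(q+tv)=\nabla U(q),\qquad \nabla U(e^tq)=e^{-2t}\nabla U(q),\qquad \nabla U(e^{t\xi}q)=e^{t\xi}\nabla U(q)
\]
at $t=0$. By \eqref{eq:cc} we get
\begin{equation}\label{eq:S}
Sv=0,\qquad Sq=2\kappa^2q,\qquad S\xi q=-\kappa^2\xi q.
\end{equation}
Thus $S$ preserves $F_1$ and $F_2$.

Clearly $K$ preserves $F_1$. In case (I), $F_2$ is $K$-invariant and has dimension $4$, because the quaternions form a division algebra. In case (II), $F_2=\Span\{q,Kq\}\oplus Z$, where $Z$ consists of the images of $q$ under all linear maps $\R^2\times\{0\}\to\{0\}\times\R^2$. Here $KZ=0$ and $\dim Z=2\dim\Span\{q_1,\dots,q_n\}$. So $F_2$ is $K$-invariant, of dimension $4$ if $q$ is collinear and $6$ otherwise. Case (III) is the same with $Z=0$. This gives the stated values of $N=2(dn-d-\dim F_2)$.

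With respect to $\langle\cdot,\cdot\rangle_M$, the map $S$ is symmetric and $K$ is skew-symmetric. Hence both preserve $F_3$, where they are represented by a symmetric matrix $S_3$ and a skew-symmetric matrix $K_3$. Finally, $L(x,My)=(Kx+y,\,M(Sx+Ky))$. Therefore each $E_j$ is invariant, and
\begin{equation}\label{eq:B3}
B_3=J\begin{pmatrix}K_3&I\\ S_3&K_3\end{pmatrix}=\begin{pmatrix}-S_3&-K_3\\ K_3&I\end{pmatrix}
\end{equation}
is symmetric.
\end{proof}

A symplectic change of coordinates $C$ on $E_3$ replaces $B_3$ by $C^{\mathsf T}B_3C$ and $JB_3$ by $C^{-1}JB_3C$. The statements in the introduction are thus independent of the chosen coordinates.

\subsection{The inertia indices of $B_3$}

The next lemma is used only for Theorem~\ref{thm:cc}; compare \cite[Section 2.3]{APW21}.

\begin{lem}\label{lem:inertia}
In cases (I) and (II),
\[
n^0(B_3)\equiv n^0(q)+1,\qquad n^-(B_3)\equiv n^-(q)+n^0(q)+1\pmod 2.
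\]
\end{lem}

\begin{proof}
Consider on $F_3$ the quadratic forms
\[
g(x)=\langle Sx,x\rangle_M+|Kx|_M^2,\qquad h(x)=\langle Sx,x\rangle_M+\kappa^2|x|_M^2 .
\]
By \eqref{eq:B3}, the quadratic form of $B_3$ is $|y+Kx|_M^2-g(x)$. Hence $n^0(B_3)=n^0(g)$ and $n^-(B_3)=n^+(g)$.

The Hessian of $U|_{\mathbb S}$ at $q$ is the form $\langle(S+\kappa^2I)x,x\rangle_M$ on $T_q\mathbb S=F_2'\oplus F_3$, where $F_2'=F_2\cap\mathfrak{so}(4)q$ has dimension $3$ or $5$. By \eqref{eq:S}, $F_2'$ lies in its kernel. So $n^-(h)=n^-(q)$ and $n^0(h)\equiv n^0(q)+1$. Since $\dim F_3$ is even, $n^+(h)\equiv n^-(q)+n^0(q)+1$.

It remains to see that $g$ and $h$ have the same inertia indices modulo $2$. In case (I), $g=h$. In case (II), the maps $\diag(I_2,\rho)$ with $\rho\in\mathrm O(2)$ fix $q$, and they preserve $F_3$, $g$ and $h$. The sign changes of the third and fourth coordinates split $F_3$ into three summands, orthogonal for both forms: displacements in the plane $\R^2\times\{0\}$, along the third axis, and along the fourth axis. Exchanging these two axes shows that the last two summands contribute equally to each inertia index. On the first summand, $g=h$.
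\end{proof}

\section{Detecting instability through a determinant}\label{sec:det}

We now prove the matrix statement behind Theorem~\ref{thm:main}. Recall that an invertible real skew-symmetric matrix $C$ has even size and positive determinant. Indeed, $\langle Cx,x\rangle=0$ excludes non-zero real eigenvalues, so the monic polynomial $\det(tI+C)$ has no real root.

\begin{thm}\label{thm:det}
Let $A$ and $\Omega$ be real $N\times N$ matrices, with $A$ symmetric and $\Omega$ skew-symmetric. Put $T=\Omega A$ and $V=\ker T^N$. If $n^-(A)-n^-(A|_V)$ is odd, then $T$ has a positive real eigenvalue.
\end{thm}

\begin{proof}
Let $a(x,y)=\langle Ax,y\rangle$. The form $a(x,Ty)=\langle Ax,\Omega Ay\rangle$ is skew-symmetric, that is,
\begin{equation}\label{eq:skew}
a(x,Ty)=-a(Tx,y).
\end{equation}
Put $W=\im T^N$. Since $\ker T^{2N}=\ker T^N$, we have $V\cap W=0$, and so $\R^N=V\oplus W$. Both summands are $T$-invariant. They are $a$-orthogonal, because $a(v,T^Nu)=\pm a(T^Nv,u)=0$ for $v\in V$. In a basis adapted to this splitting, the form $a$ and the map $T$ therefore have matrices
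\[
\diag(A_V,A_W)\qquad\text{and}\qquad\diag(T_V,T_W).
\]
The blocks $A_W$ and $T_W$ are invertible, since $\ker A\subset\ker T\subset V$.

By Sylvester's law of inertia, $n^-(A_W)=n^-(A)-n^-(A|_V)$. This number is odd, so $\det A_W<0$. By \eqref{eq:skew}, the invertible matrix $-A_WT_W$ is skew-symmetric, so
\begin{equation}\label{eq:det}
\det A_W\cdot\det(-T_W)>0.
\end{equation}
Hence the monic polynomial $\det(tI-T_W)$ is negative at $t=0$, and it has a positive root.
\end{proof}

For $\Omega=J$ this contains \cite[Theorem 4.1]{APW21}. It also gives the following statement, which contains \cite[Corollary 4.3]{APW21} and \cite[Theorem 1]{DZ21}.

\begin{cor}\label{cor:semisimple}
Let $A$ be a real symmetric $2p\times2p$ matrix such that $JA$ has no non-trivial Jordan block at zero. Then $n^0(A)$ is even. If $n^-(A)$ is odd, then $JA$ has a positive eigenvalue.
\end{cor}

\begin{proof}
Take $\Omega=J$ above. Then $V=\ker A$, so $A|_V=0$ and the second claim follows from Theorem~\ref{thm:det}. The matrix $A_WT_W$ is invertible and skew-symmetric whatever the parity of the indices. Hence $\dim W$ is even, and so is $n^0(A)=2p-\dim W$.
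\end{proof}

The two remarks below are not used in the proofs.

\begin{rem}\label{rem:count}
Inequality \eqref{eq:det} does not depend on the parity assumption either (an empty determinant is $1$). The sign of $\det(-T_W)$ is $(-1)^{k_r}$, where $k_r$ is the number of positive eigenvalues of $T$, counted with algebraic multiplicity. Thus
\[
n^-(A)-n^-(A|_V)\equiv k_r\pmod 2.
\]
This is the reduction modulo $2$ of the formula $n^-(A)=k_r+2k_c+2k_i^{\le0}+k_0^{\le0}$ of \cite{LZ22}. There $k_c$ and $k_i^{\le0}$ are the contributions of the non-real eigenvalues, and for matrices $k_0^{\le0}=n^-(A|_V)$.

Moreover, $\det(tI-T)=t^{\dim V}\det(tI-T_W)$. So condition \eqref{eq:odd} says exactly that the lowest non-zero coefficient of $\det(tI-JB_3)$ is negative. \qed
\end{rem}

\begin{rem}\label{rem:DZ}
The criterion of \cite[Remark 4]{DZ21} requires a subspace, invariant under both $J$ and $A$, on which $A$ is invertible and has odd index. Such a subspace need not exist under the hypothesis of Theorem~\ref{thm:det}. In $\R^4$ take
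\[
A=uv^{\mathsf T}+vu^{\mathsf T},\qquad u=e_1,\quad v=e_2+e_3.
\]
Then $A$ has rank $2$ and index $1$, and $Ju$, $Jv$ are eigenvectors of $JA$ with eigenvalues $1$, $-1$. Hence $V=\ker A$ and $n^-(A)-n^-(A|_V)=1$. A subspace as required would lie in $\im A=\Span\{u,v\}$. Being non-zero and $J$-invariant, it would equal this plane. But $Ju=e_3$ is not in the plane. \qed
\end{rem}

\section{Spectral and linear instability of relative equilibria}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}]
By Lemma~\ref{lem:B3}, $B_3$ is a real symmetric matrix whose size is the exponent $N$ in \eqref{eq:odd}. Apply Theorem~\ref{thm:det} with $A=B_3$ and $\Omega=-J$, so that $T=L|_{E_3}$ and $V=\ker(JB_3)^N$. Under \eqref{eq:odd}, the matrix $-JB_3$ has a positive eigenvalue, and the (RE) is spectrally unstable.

For the last sentence of Theorem~\ref{thm:plane}, note that $V=\ker B_3$ when there is no non-trivial Jordan block at zero. The first term of \eqref{eq:odd} then vanishes.
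\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
If $n^0(q)$ is even, then $n^0(B_3)$ is odd by Lemma~\ref{lem:inertia}. By Corollary~\ref{cor:semisimple}, $JB_3$ is not diagonalizable. This proves Item~1.

Under the assumptions of Item~2, Lemma~\ref{lem:inertia} shows that $n^-(B_3)$ is odd, while the first term of \eqref{eq:odd} is even. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
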